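\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\T{\mathcal{T}}
\newcommand\K{\mathcal{K}}
\newcommand\A{\mathbf{A}}
\newcommand\D{\mathbf{D}}
\renewcommand\a{\mathbf{a}}
\renewcommand\d{\mathbf{d}}
\newcommand\e{\mathbf{e}}
\newcommand\g{\mathbf{g}}
\newcommand\p{\mathbf{p}}
\newcommand\q{\mathbf{q}}
\renewcommand\u{\mathbf{u}}
\renewcommand\v{\mathbf{v}}
\newcommand\x{\mathbf{x}}
\newcommand\y{\mathbf{y}}
\newcommand\z{\mathbf{z}}
\newcommand\0{\mathbf{0}}
\newcommand\Th{\boldsymbol{\Theta}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}

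\title{Quantized Compressed Sensing of Convex Sets:\\ Optimal Rates over All Designs and All Degrees of Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax number of quantized linear measurements needed to recover every signal in a convex set of given Gaussian width. The measurement vectors, the thresholds and the decoder are arbitrary and may be tailored to the set. If measurements are taken in $r$ adaptive rounds, then for subsets of the unit ball of width $w\gtrsim\sqrt{\log(1/\rho)}$ the number of one-bit measurements needed for accuracy $\rho$ is
\[
w^2\rho^{-2/(1-3^{-r})},
\]
up to absolute constants that do not depend on $r$. For $r=1$ this shows that no choice of hyperplanes improves on the error decay $m^{-1/3}$ known for general convex sets. Earlier lower bounds of this order were confined to random designs. Two rounds give $m^{-4/9}$, and $\log_3\log(1/\rho)+O(1)$ rounds are necessary and sufficient for the entropy rate $m^{-1/2}$. We also obtain the sharp rate for every bit depth. The upper bound is attained by a noise-robust sequence of convex programs. The lower bound holds for signals that are compressible in a Gaussian dictionary and, up to one logarithm, for approximately low-rank matrices. Its proof rests on a dimension-free entropy inequality for arbitrary hyperplane arrangements.
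\end{abstract}

\section{Introduction}

In compressed sensing, a signal $\x$ from a set $\T\subset\R^n$ of low complexity is estimated from few linear measurements. A digital device stores only finitely many bits of each measurement. In the extreme case \cite{BB08} it stores the outcome of a single comparison,
\begin{equation}\label{eq:model}
q_i=\sign(\inner{\a_i}{\x}+\tau_i),\qquad i=1,\dots,m.
\end{equation}
The hyperplanes in \eqref{eq:model} cut $\T$ into cells, and accurate recovery of all signals is possible exactly when all cells are small.

Suppose that $\T\subset B_2^n$ is convex and that its Gaussian width
\[
w_*(\T):=\E\sup_{\x\in\T}|\inner{\g}{\x}|
\]
is at most $w$. By Sudakov's inequality, $O(w^2\rho^{-2})$ bits describe any $\x\in\T$ to accuracy $\rho$. We call this the \emph{entropy rate}. For the model \eqref{eq:model} the best general guarantee is weaker. Jung, Maly, Palzer and Stollenwerk \cite{JMPS} proved that, up to logarithms, $w^2\rho^{-3}$ dithered subgaussian measurements suffice, with a convex program built from rectified linear units as the decoder.

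This leaves two questions. Is the additional factor $1/\rho$ caused by choosing the hyperplanes at random, or by choosing them before any bit has been seen? In the latter case, how much feedback is needed to remove it? Feedback is costly in hardware, which is the reason given in \cite{JMPS} for avoiding it. We answer both questions up to absolute constants.

\subsection{Contribution}

For $r\in\mathbb N$ put
\begin{equation}\label{eq:alpha}
\kappa_r:=\frac{2}{3^r-1},\qquad \alpha_r:=2+\kappa_r=\frac{2}{1-3^{-r}}.
\end{equation}

\textbf{(i)} We show that there are convex sets of width at most $w$ on which \emph{every} scheme with $r$ rounds needs $\gtrsim w^2\rho^{-\alpha_r}$ one-bit measurements (Theorem~\ref{thm:lower}). The sets are the signals with compressible coefficients in a redundant Gaussian dictionary, and the scheme is allowed to know the dictionary. Up to one logarithm, the same bound holds for nuclear norm balls and Schatten balls (Theorem~\ref{thm:matrix}). To our knowledge, no lower bound for arbitrary designs with an exponent larger than $2$ was known, even for $r=1$.

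\textbf{(ii)} We give a matching upper bound for every convex set (Theorem~\ref{thm:upper}). It uses fixed Gaussian measurement vectors and adapts only the thresholds. Each round is decoded by a convex program which tolerates additive noise and adversarial bit flips. Together with (i), this gives the minimax rate for every number of rounds and every bit depth (Theorem~\ref{thm:main}).

\subsection{Related Work (Non-Adaptive)}

Guarantees of order $w^2\rho^{-3}$, up to logarithms, were obtained for random tessellations in \cite{OR15,DM21} and for tractable decoders in \cite{JMPS,CY24}. Near-optimality is verified in \cite{JMPS} for subspaces below the quantizer resolution and for the $\ell_1$-ball above it. Neither example exhibits the exponent $3$. Whether this exponent is optimal was asked in \cite{CKLG22}.

Dirksen, Mendelson and Stollenwerk \cite{DMS22} showed that Gaussian hyperplanes need the exponent $3$ in order to preserve all distances, a more demanding task than recovery. The closest work to ours is by Chen, Mazumdar and Yuan \cite{CMY26}. For compressible vectors they prove that the uniform recovery error is at least of order $(s/(m\sqrt{\log m}))^{1/3}$, and they discuss extensions to matrices and to sub-Weibull designs. Their argument for \eqref{eq:model} uses independent light-tailed rows and independent, anti-concentrated dithers. It thus does not apply to designed or adaptive measurements.

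For arbitrary designs, the available tools are metric entropy \cite{PV13} and counting the cells in a subspace \cite{JLBB13,ABK17}. Neither can exceed the entropy rate. Indeed, a $k$-dimensional ball of radius $t\ge\rho$ inside $\T$ forces about $kt/\rho$ measurements, while $kt^2\lesssim w^2$.

\subsection{Related Work (Adaptive)}

Baraniuk, Foucart, Needell, Plan and Wootters \cite{BFNPW17} obtained exponential error decay for exactly sparse signals. In each round they centre the thresholds at the current estimate and halve the error, which takes about $\log(1/\rho)$ rounds. Our upper bound combines their recentring with the observation of \cite{JMPS} that a uniform quantizer behaves like a linear measurement above its resolution. The new ingredient there is the schedule of accuracies. Most of our work goes into proving that no other use of $r$ rounds does better.

\subsection{A first intuition}

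Suppose that $\x$ is known to accuracy $\rho_{j-1}$ and that the next round should achieve accuracy $\rho_j$. This requires about $w^2/\rho_j^2$ useful bits. A hyperplane is useful only if it passes close to $\x$ on the scale $\rho_j$, which we expect for a fraction $\rho_j/\rho_{j-1}$ of the hyperplanes. The round should therefore cost $w^2\rho_{j-1}/\rho_j^3$ measurements. Balancing these costs leads to \eqref{eq:alpha}.

Two obstacles stand between this calculation and a lower bound. Designed hyperplanes can be arbitrarily dependent. Moreover, earlier answers may reveal some directions very precisely, and later hyperplanes can exploit those directions. Lemma~\ref{lem:renyi} overcomes both. It bounds an \emph{exponential} moment of the information that an arbitrary arrangement carries about the finer scale, and such a bound survives conditioning on earlier answers.

\subsection{Outline}

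Section~\ref{sec:main} contains the results and Section~\ref{sec:proofs} their proofs. Standard estimates for Gaussian dictionaries are verified in the Appendix.

\subsection{Notation}

\begin{enumerate}
\item We write $[k]=\{1,\dots,k\}$ and $\sign(0)=1$. The unit ball of $\ell_p^n$ is $B_p^n$. The set of $s$-compressible vectors in $\R^N$ is $\K_s:=\sqrt s B_1^N\cap B_2^N$.
\item The vector $\g$ is standard Gaussian, and $\gamma_{\x,\sigma}$ is the law of $\x+\sigma\g$.
\item For non-constant affine functions $\ell_1,\dots,\ell_m$ and $\q\in\{\pm1\}^m$, the corresponding open cell is $C_\q:=\{\y: q_i\ell_i(\y)>0\text{ for all }i\}$. If $m=0$, the only cell is the whole space.
\item On $\R^{d\times d}$, the Euclidean norm $\norm{\cdot}{2}$ is the Frobenius norm and $\norm{\cdot}{*}$ is the nuclear norm. Their unit balls are $B_F$ and $B_*$.
\item The letters $c,c_0,C$ denote positive absolute constants, and $\lesssim,\gtrsim,\sim$ hide only such constants. In particular, they never depend on $r$.
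\end{enumerate}

\section{Main Results}\label{sec:main}

\begin{definition}
A \emph{$B$-bit measurement} of $\x$ consists of the signs of $\inner{\a}{\x}+\tau$ for one vector $\a$ and at most $2^B-1$ values of $\tau$. An \emph{$r$-round scheme} takes $r$ successive batches of measurements. Each batch is an arbitrary function of the answers to the earlier batches. The scheme uses $m$ measurements if their total number is at most $m$ for every sequence of answers.

We let $m_{r,B}(\T,\rho)$ be the least $m$ for which some $r$-round scheme with $B$-bit measurements and some decoder achieve $\norm{\x-\x^\#}{2}\le\rho$ for all $\x\in\T$.
\end{definition}

The case $r=1$ is memoryless scalar quantization with an arbitrary matrix and arbitrary thresholds. Random constructions with uniform guarantees are covered by fixing a successful realization.

\subsection{The Minimax Rate}

\begin{theorem}\label{thm:main}
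There are constants $c_0,C>0$ such that for all $r,B\in\mathbb N$, all $0<\rho\le c_0$ and all $w\ge C\sqrt{\log(1/\rho)}$,
\[
\sup_{\T}\, m_{r,B}(\T,\rho)\ \sim\ w^2\big(\rho^{-2}+2^{-B}\rho^{-\alpha_r}\big).
\]
The supremum is over all $n$ and all compact convex sets $\T\subset B_2^n$ with $w_*(\T)\le w$.
\end{theorem}

\paragraph{Number of rounds}
For one-bit measurements the optimal error is of order
\[
\Big(\frac{w^2}{m}\Big)^{(1-3^{-r})/2},
\]
with exponents $1/3,\ 4/9,\ 13/27,\dots$ for $r=1,2,3,\dots$. The overhead $\rho^{-\kappa_r}$ over the entropy rate is bounded if and only if $r\ge\log_3\log(1/\rho)-O(1)$.

\paragraph{Bit budgets}
Minimizing $Bm$ over the bit depth in Theorem~\ref{thm:main} gives a total of order
\[
w^2\rho^{-2}\big(1+3^{-r}\log(1/\rho)\big)
\]
bits, attained at $B=\lceil\kappa_r\log_2(1/\rho)\rceil$. Hence memoryless quantizers of this type lose a factor $\log(1/\rho)$ even at the best bit depth.

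\paragraph{Scope}
Theorem~\ref{thm:main} concerns uniform recovery and the worst set of a given width. Particular sets, such as balls in subspaces, are easier. Section~\ref{sec:lower} shows that the worst case occurs for familiar signal models.

\subsection{Upper Bound}

Fix radii $2=\rho_0>\rho_1>\dots>\rho_r=\rho$, integers $M_1,\dots,M_r$ and a point $\x_0^\#\in\T$. Round $j$ uses $M_j$ independent standard Gaussian vectors $\a_i$, drawn in advance. With $\Delta=\rho_j/20$ and $K=\lceil32\rho_{j-1}/\Delta\rceil$, it records
\begin{equation}\label{eq:bits}
q_{ik}=\sign\big(\inner{\a_i}{\x-\x^\#_{j-1}}-k\Delta\big),\qquad i\in[M_j],\quad k=-K,\dots,K.
\end{equation}
We put $y_i=\frac\Delta2\sum_k q_{ik}$ and let $\x_j^\#$ be any solution of the convex program
\begin{equation}\label{eq:program}
\min_{\z\in\T}\ \mathcal L_j(\z):=\sum_{i=1}^{M_j}\big|\inner{\a_i}{\z-\x^\#_{j-1}}-y_i\big|.
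\end{equation}
Round $j$ takes $O(M_j\rho_{j-1}/\rho_j)$ one-bit measurements.

\begin{theorem}\label{thm:upper}
Let $\T\subset B_2^n$ be compact and convex, and suppose that
\[
M_j\ge C\big(1+\rho_j^{-2}\,w_*((\T-\T)\cap\rho_jB_2^n)^2\big),\qquad j\in[r].
\]
Then, with probability at least $1-4\sum_j\exp(-cM_j)$, we have $\norm{\x-\x^\#_r}{2}\le\rho$ for all $\x\in\T$. On the same event this remains true if, in each round $j$, an adversary perturbs every argument in \eqref{eq:bits} by at most $\rho_j/20$ and then flips up to $M_j$ bits.
\end{theorem}

\subsection{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $r\in\mathbb N$, $s\ge1$ and $0<\rho\le c_0$, and assume that
\[
n\ge\rho^{-2}s\log N,\qquad N\ge n^5.
\]
Let $\D\in\R^{n\times N}$ have independent $\mathcal N(0,1/n)$ entries. With probability at least $1-e^{-cn}$ the following holds. For every $r$-round scheme on $\R^n$ with
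\[
m\le c\,\rho^{-\alpha_r}s\log N
\]
one-bit measurements, there are $\u,\u'\in\K_s$ such that $\D\u$ and $\D\u'$ lie in $B_2^n$, produce the same answers, and satisfy
\[
\norm{\D\u-\D\u'}{2}>2\rho,\qquad\norm{\u-\u'}{2}>2\rho.
\]
\end{theorem}

\paragraph{Redundant dictionaries}
The set $\T_\D:=\D\K_s\cap B_2^n$ has width at most $4\sqrt{s\log N}$ on the event constructed in the proof. Together with the upper bound in Theorem~\ref{thm:main}, this gives
\[
m_{r,1}(\T_\D,\rho)\sim\rho^{-\alpha_r}s\log N.
\]
In particular, \emph{any} tessellation whose rescaled Hamming distance approximates the Euclidean distance on $\T_\D$ within $\rho$ needs $\gtrsim w_*(\T_\D)^2\rho^{-3}$ hyperplanes.

\paragraph{Sparse recovery}
One may instead read $\D$ as a Gaussian sensing matrix and $\u\in\K_s$ as the signal. The theorem then applies to every quantizer that compares linear combinations of the measurements with thresholds chosen in $r$ rounds. This includes adaptive dithering as in \cite{BFNPW17}. The lower bound on $n$ is harmless here, since additional rows can only help the quantizer. Theorem~\ref{thm:upper} shows that the bound is sharp.

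\medskip
The next result provides explicit sets, at the cost of one logarithm.

\begin{theorem}\label{thm:matrix}
Let $d^{-1/2}\le b\le\rho\le c_0$, and let $\T\subset\R^{d\times d}$ be a convex set containing $B_*$ and $bB_F$. Then for every $r\in\mathbb N$,
\[
m_{r,1}(\T,\rho)\gtrsim\frac{(bd)^2}{\log d}\,\rho^{-\alpha_r}.
\]
\end{theorem}

\paragraph{Low-rank recovery}
For the approximately rank-$s$ matrices $\sqrt sB_*\cap B_F$ we can take $b=\sqrt{s/d}$. For the Schatten-$p$ unit ball with $1\le p<2$ we can take $b=d^{1/2-1/p}$. In both cases $\T\subset b\sqrt d\,B_*$, so that $w_*(\T)\le2bd$. On these sets, therefore, no design beats Theorem~\ref{thm:upper} by more than a factor of order $\log d$. For $r=1$, the design and decoder of \cite{JMPS} are optimal among all designs up to logarithms.

\section{Proofs}\label{sec:proofs}

We use three standard facts. Let $\A$ be an $M\times n$ standard Gaussian matrix, let $S\subset tB_2^n$ and let $u>0$.
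\begin{enumerate}
\item[(F1)] If $F$ is $1$-Lipschitz and $\mu$ is a median of $F(\g)$, then $\Pr(F(\g)\le\mu-u)\le e^{-u^2/2}$; see \cite{LT91}.
\item[(F2)] With probability at least $1-e^{-u^2/2}$ we have $\sup_{\v\in S}\norm{\A\v}{2}\le t\sqrt M+w_*(S)+ut$. This is the Chevet--Gordon inequality combined with Gaussian concentration \cite{LT91}.
\item[(F3)] With probability at least $1-2e^{-Mu^2/2}$ we have
\[
\sup_{\v\in S}\Big|\frac1M\norm{\A\v}{1}-\sqrt{2/\pi}\,\norm{\v}{2}\Big|\le\frac{4w_*(S)}{\sqrt M}+ut;
\]
see \cite[Lemma 2.1]{PV14}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:lower}}

We construct the answers round by round, keeping track of a Gaussian measure under which the consistent signals are not too unlikely. The argument has four parts.
\begin{itemize}
\item \textbf{Geometric tools.} After one round, the Gaussian measure can be replaced by a narrower one whose centre has moved by an almost Gaussian step.
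\item \textbf{Passing to the dictionary.} A column of $\D$ can serve as this step, although the scheme knows $\D$.
\item \textbf{Choice of scales.} The deviations from exact dictionary steps can be made summable, uniformly in $r$.
\item \textbf{Conclusion.} Their sum is absorbed by a Euclidean ball inside $\D\K_s$.
\end{itemize}
Measurements with $\a=\0$ have constant answers and are ignored.

\subsubsection{Geometric Tools}

The following inequality is the main tool. It bounds the R\'enyi entropy of order $1/2$ of the cell containing $\x+\delta\g$, for a Gaussian point $\x$. Counting cells through intersections of hyperplanes is classical \cite{Zas75}, and nearest-point projections onto cells were related to this count in \cite{KS11,Kab23}. We use a weighted form of that correspondence.

\begin{lemma}\label{lem:renyi}
For any non-constant affine functions $\ell_1,\dots,\ell_m$ on $\R^n$ and any $\beta,\delta>0$,
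\[
\E\sum_{\q\in\{\pm1\}^m}\sqrt{\gamma_{\beta\g,\delta}(C_\q)}\ \le\ \Big(1+\frac{\sqrt2\,\delta}{\beta}\Big)^m.
\]
\end{lemma}

\begin{proof}
Write $\ell_i=\inner{\a_i}{\cdot}+\tau_i$. By dominated convergence, the left side is continuous in $(\tau_i)$. We may therefore assume that the offsets are generic, so that hyperplanes with linearly dependent normals have no common point.

Call $S\subset[m]$ independent if $(\a_i)_{i\in S}$ is linearly independent. For such $S$, let $\pi_S$ be the orthogonal projection onto the affine subspace $\{\y:\ell_i(\y)=0,\ i\in S\}$, and write
\[
\pi_S(\x)-\x=\sum_{i\in S}\lambda_i^S(\x)\,\a_i.
\]
Each $\lambda_i^S$ is a non-constant affine function. For almost every $\x$, none of these functions vanishes at $\x$. Fix such an $\x$.

Let $C_\q$ be nonempty, let $\p$ be the point of its closure nearest to $\x$, and put $S=\{i:\ell_i(\p)=0\}$. This set is independent. The optimality conditions give $\p-\x=\sum_{i\in S}\mu_iq_i\a_i$ with $\mu_i\ge0$. Hence $\p=\pi_S(\x)$, and
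\[
q_i=\sign\lambda_i^S(\x)\quad(i\in S),\qquad q_i=\sign\ell_i(\pi_S(\x))\quad(i\notin S).
\]
Thus $S$ determines $\q$, so different nonempty cells give different sets $S$.

By convexity, $\inner{\y-\x}{\p-\x}\ge\norm{\p-\x}{2}^2$ for all $\y\in C_\q$. The one-dimensional Gaussian tail bound yields
\begin{equation}\label{eq:convex}
\gamma_{\x,\delta}(C_\q)\le\exp\big(-\dist(\x,C_\q)^2/(2\delta^2)\big).
\end{equation}
Consequently,
\[
\sum_\q\sqrt{\gamma_{\x,\delta}(C_\q)}\le\sum_{S\text{ independent}}\exp\big(-\norm{\pi_S(\x)-\x}{2}^2/(4\delta^2)\big).
\]
Now let $\x=\beta\g$. In an orthonormal basis of the span of $(\a_i)_{i\in S}$, the coordinates of $\pi_S(\x)-\x$ are independent and have densities bounded by $(2\pi\beta^2)^{-1/2}$. Since $\int_\R e^{-t^2/(4\delta^2)}dt=2\sqrt\pi\,\delta$, the summand for $S$ has expectation at most $(\sqrt2\delta/\beta)^{|S|}$. Summing over all $S\subset[m]$ proves the lemma.
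\end{proof}

\begin{lemma}\label{lem:step}
Let $0<\delta\le1/2$ and $\beta=\sqrt{1-\delta^2}$. Let $P$ be a Borel set with $\gamma_{\0,1}(P)\ge e^{-h}$, and let $C_\q$ be the cells of $m$ hyperplanes. Define the closed set
\[
G:=\Big\{\x:\ \max_\q\gamma_{\x,\delta}(P\cap C_\q)\ge e^{-2h-4\delta m-2}\Big\}.
\]
Then $\dist(\beta\g,G)\le\sqrt{2h+2}$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
For $\x\notin G$,
\[
\gamma_{\x,\delta}(P)=\sum_\q\gamma_{\x,\delta}(P\cap C_\q)\le e^{-h-2\delta m-1}\sum_\q\sqrt{\gamma_{\x,\delta}(C_\q)}.
\]
Since $\beta^2+\delta^2=1$ and $\sqrt2/\beta\le2$, Lemma~\ref{lem:renyi} gives
\[
e^{-h}\le\gamma_{\0,1}(P)=\E\,\gamma_{\beta\g,\delta}(P)\le\Pr(\beta\g\in G)+e^{-h-1}.
\]
So the $1$-Lipschitz function $\g\mapsto\dist(\beta\g,G)$ vanishes with probability at least $e^{-h-1}$. By (F1), its median is at most $\sqrt{2h+2}$.
\end{proof}

\subsubsection{Passing to the Dictionary}

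Put $W:=s\log N$. Let $\d_k$ be the columns of $\D$, and let $\g_k=\sqrt n\,\d_k$. Since $n\ge\rho^{-2}$ and $N\ge n^5$, we may assume that $n$ and $W$ exceed any fixed constant by decreasing $c_0$. The next lemma is proved in Appendix~\ref{app}. Its second part is a version of Gluskin's inclusion \cite{Glu89}.

\begin{lemma}\label{lem:dictionary}
Under the assumptions of Theorem~\ref{thm:lower}, the following hold with probability at least $1-e^{-cn}$.
\begin{enumerate}
\item[(D1)] $\norm{\d_k}{2}\le2$ for all $k$, and $\norm{\d_k-\d_l}{2}\ge1$ for all $k\ne l$.
\item[(D2)] $\frac14\sqrt{W/n}\,B_2^n\subset\D\K_s$.
\item[(D3)] $\norm{\D\v}{2}\le7\rho$ for all $\v\in2\K_s\cap2\rho B_2^N$.
\end{enumerate}
\end{lemma}

We now show that the columns can replace the random vector in Lemma~\ref{lem:step}, simultaneously for all arrangements.

\begin{lemma}\label{lem:uniform}
Fix $\delta\in[1/n,1/2]$ and $h\ge1$, and put $\beta=\sqrt{1-\delta^2}$. Outside an event of probability $e^{-n}$, property \textup{(D1)} implies the following.

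Let $P$ be any intersection of at most $n^2$ open half-spaces with $\gamma_{\0,1}(P)\ge e^{-h}$. Let $C_\q$ be the cells of any $m\le n^2$ hyperplanes, where $7h+4\delta m\le n$. Then for at least two indices $k\in[N]$ there are $\x\in\R^n$ and $\q\in\{\pm1\}^m$ with
\[
\norm{\x-\beta\g_k}{2}\le3\sqrt h,\qquad\gamma_{\x,\delta}(P\cap C_\q)\ge e^{-7h-4\delta m}.
\]
\end{lemma}

\begin{proof}
\emph{Rounding.} Let $\eta=e^{-2n}$. Let $\mathcal F$ be the product of minimal $\eta$-nets of the unit sphere and of $[-3n,3n]$, so that $|\mathcal F|\le e^{4n^2}$. Given $\ell=\inner{\a}{\cdot}+\tau$ with $\norm{\a}{2}=1$, define $\tilde\ell$ by clipping $\tau$ to $[-3n,3n]$ and then rounding $(\a,\tau)$ to $\mathcal F$.

Let $\y\sim\gamma_{\x,\sigma}$, where $\norm{\x}{2}\le n$ and $1/n\le\sigma\le1$. With probability at least $1-\eta$ we have $\norm{\y}{2}\le2n$. In that case, $\ell(\y)$ and $\tilde\ell(\y)$ have the same sign if $|\tau|>3n$, and they differ by at most $3n\eta$ otherwise. As $\ell(\y)$ is Gaussian with variance $\sigma^2$, the two signs disagree with probability at most $4n^2\eta$. Rounding all constraints of an intersection of at most $2n^2$ half-spaces therefore changes its $\gamma_{\x,\sigma}$-measure by at most
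\begin{equation}\label{eq:rounding}
8n^4e^{-2n}\le\tfrac12e^{-n}.
\end{equation}

\emph{Union bound.} There are at most $e^{9n^4}$ rounded configurations $(\tilde P,\tilde\ell_1,\dots,\tilde\ell_m)$. Consider one with $\gamma_{\0,1}(\tilde P)\ge e^{-h-1}$, and let $\tilde G$ be the set from Lemma~\ref{lem:step} with $h+1$ in place of $h$. The events
\begin{equation}\label{eq:hit}
\dist(\beta\g_k,\tilde G)\le\sqrt{2h+4},\qquad k\in[N],
\end{equation}
are independent and each has probability at least $1/2$. The probability that fewer than two of them occur, for some such configuration, is at most $e^{9n^4}(N+1)2^{-N}\le e^{-n}$. We exclude this event.

\emph{Removing the rounding.} Given $P$ and the hyperplanes, \eqref{eq:rounding} shows that $\gamma_{\0,1}(\tilde P)\ge e^{-h-1}$. For each of two indices satisfying \eqref{eq:hit}, choose $\x\in\tilde G$ with $\norm{\x-\beta\g_k}{2}\le3\sqrt h$. By (D1), $\norm{\x}{2}\le5\sqrt n\le n$. Using \eqref{eq:rounding} again, we find $\q$ with
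\[
\gamma_{\x,\delta}(P\cap C_\q)\ge e^{-2h-4\delta m-4}-\tfrac12e^{-n}\ge e^{-7h-4\delta m}.\qedhere
\]
\end{proof}

\subsubsection{Choice of Scales}

\begin{lemma}\label{lem:scales}
Let $\eps=10^{-4}$, $W\ge10^4$, $0<\rho\le2^{-10}$ and $0\le m\le2^{-22}\eps W\rho^{-\alpha_r}$. Put $\rho_r=16\rho$ and $h_r=\eps W/\rho_r^2$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $m\le h_r$.
\item[(b)] There are $1/64=\rho_0>\rho_1>\dots>\rho_r$ and $1=h_0\le h_1\le\dots\le h_r$ such that, with $\delta_j=\rho_j/\rho_{j-1}$,
\begin{equation}\label{eq:scales}
\delta_j\le\tfrac12,\qquad7h_{j-1}+4\delta_jm\le h_j\quad(j\in[r]),\qquad\sum_{j=0}^r\rho_j\sqrt{h_j}\le\frac{\sqrt W}{40}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=(2^{10-r}\rho)^{\kappa_r}$, so that $\theta\le2^{10}\rho^{\kappa_r}$. If $\theta>1/4$, then $\rho^{-\kappa_r}<2^{12}$ and (a) holds.

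Otherwise put $\delta_j=2\theta^{3^{r-j}}\le1/2$. The product of these numbers is $2^{10}\rho$, as required. Let $h_j=\eps W4^{j-r}\rho_j^{-2}$ for $j\in[r]$. Then $h_j\ge16h_{j-1}$ for $j\ge2$. The same holds for $j=1$, because $\delta_1\le2\cdot4^{-r}$ and $\eps W\ge1$.

Since $\delta_{j+1}^3=4\delta_j$, the quotient $h_j/\delta_j$ does not depend on $j$. Thus
\[
\frac{h_j}{\delta_j}=\frac{\eps W}{2\theta(16\rho)^2}\ge2^{-19}\eps W\rho^{-\alpha_r}\ge8m,
\]
which gives the second condition in \eqref{eq:scales}. Finally,
\[
\sum_{j=0}^r\rho_j\sqrt{h_j}\le\frac1{64}+2\sqrt{\eps W}\le\frac{\sqrt W}{40}.\qedhere
\]
\end{proof}

\subsubsection{Conclusion of the Proof}

Take $m=\lfloor2^{-22}\eps W\rho^{-\alpha_r}\rfloor$ and apply Lemma~\ref{lem:scales}. We have $m\le W\rho^{-3}\le n^2$ and $h_r\le\eps n/256$. Write $\sigma_j=\rho_j/\sqrt n$.

Suppose first that (b) holds. Then $\delta_j\ge\rho\ge1/n$ and $r\le\log_2(1/\rho)\le n$. We work on the event that Lemma~\ref{lem:dictionary} holds and that Lemma~\ref{lem:uniform} holds for the pairs $(\delta_j,h_{j-1})$, $j\in[r]$, and $(1/2,h_r)$. This event has probability at least $1-e^{-cn}$ and does not depend on the scheme.

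\medskip
\textbf{1) Choosing the answers.}
For $j=0,\dots,r$ we construct answers to the first $j$ rounds and a point $\z_j$ with
\begin{equation}\label{eq:invariant}
\gamma_{\z_j,\sigma_j}(P_j)\ge e^{-h_j}.
\end{equation}
Here $P_j$ is the intersection of the open half-spaces selected by those answers. Start with $P_0=\R^n$ and $\z_0=\0$.

The earlier answers determine the hyperplanes of round $j$. Apply Lemma~\ref{lem:uniform} to these hyperplanes and to $P_{j-1}$, in the coordinates $(\y-\z_{j-1})/\sigma_{j-1}$. It provides an index $k$, answers $\q$ and a new centre
\begin{equation}\label{eq:move}
\z_j=\z_{j-1}+\rho_{j-1}\sqrt{1-\delta_j^2}\;\d_k+\e_j,\qquad\norm{\e_j}{2}\le3\rho_{j-1}\sqrt{h_{j-1}/n}.
\end{equation}
By \eqref{eq:scales}, the set $P_j=P_{j-1}\cap C_\q$ satisfies \eqref{eq:invariant}.

\medskip
\textbf{2) Two distant points with these answers.}
Apply Lemma~\ref{lem:uniform} to $P_r$ in the coordinates $(\y-\z_r)/\sigma_r$, with $\delta=1/2$ and no new hyperplanes. For each of two indices $k$ it gives a point $\x$ within $3\sqrt{h_r}$ of $\frac{\sqrt3}2\g_k$ such that $\gamma_{\x,1/2}(P_r)\ge e^{-7h_r}$ in these coordinates. By \eqref{eq:convex}, the distance from $\x$ to $P_r$ is less than $2\sqrt{h_r}$.

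In the original coordinates, we obtain $k\ne l$ and $\y,\y'\in P_r$ with
\begin{equation}\label{eq:last}
\y=\z_r+\tfrac{\sqrt3}2\rho_r\d_k+\e,\qquad\y'=\z_r+\tfrac{\sqrt3}2\rho_r\d_l+\e',\qquad\norm{\e}{2},\norm{\e'}{2}\le5\rho_r\sqrt{h_r/n}.
\end{equation}
Both points produce the chosen answers in every round. By (D1),
\[
\norm{\y-\y'}{2}\ge\rho_r\big(\tfrac{\sqrt3}2-10\sqrt{h_r/n}\big)\ge8\rho.
\]

\medskip
\textbf{3) Both points are admissible.}
By \eqref{eq:move} and \eqref{eq:last}, we can write $\y=\D\v+\bar\e$ with
\[
\norm{\v}{1}\le\sum_j\rho_j\le\frac1{32},\qquad\norm{\bar\e}{2}\le\frac5{\sqrt n}\sum_j\rho_j\sqrt{h_j}\le\frac18\sqrt{W/n}.
\]
Hence $\norm{\y}{2}\le1$. Moreover, $\v\in\frac12\K_s$, and $\bar\e\in\frac12\D\K_s$ by (D2). By convexity, $\y=\D\u$ for some $\u\in\K_s$. In the same way, $\y'=\D\u'\in B_2^n$ with $\u'\in\K_s$. Since $\norm{\D(\u-\u')}{2}\ge8\rho$, property (D3) forces $\norm{\u-\u'}{2}>2\rho$.

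\medskip
Now suppose that (a) holds. The scheme has at most $2^m$ answer sequences, and their open polyhedra cover $\R^n$ up to a null set. One of them therefore satisfies \eqref{eq:invariant} for $j=r$ with $\z_r=\0$. Steps 2 and 3 apply unchanged, using only Lemma~\ref{lem:dictionary} and the pair $(1/2,h_r)$. The two sums in Step 3 now consist of the single terms $\rho_r\le1/64$ and $\rho_r\sqrt{h_r}=\sqrt W/100$. \qed

\subsection{Proof of Theorem \ref{thm:matrix}}

Here the centre moves along matrices of rank two. As in the construction lemma of \cite{CMY26}, we move parallel to nearby hyperplanes and control the others by a tail bound. The randomness now comes from the signal instead of the design, which allows us to treat arbitrary hyperplanes and to iterate.

Let $\Th=(\g_1\g_2^T+\g_3\g_4^T)/(\sqrt2\,d)$, with independent standard Gaussian vectors in $\R^d$. Then $\E\norm{\Th}{*}\le\sqrt2$. By the law of large numbers, $\Pr(\norm{\Th}{2}<1/2)\le1/10$ for large $d$. We may assume that $d$ is large because $d\ge\rho^{-2}$.

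\begin{lemma}\label{lem:chaos}
If $\norm{\a}{2}=1$, then $\xi=d\inner{\a}{\Th}$ satisfies $\E\xi^2=1$, has a density bounded by $1$, and obeys $\Pr(|\xi|>t)\le4e^{-t}$ for $t>0$.
\end{lemma}

\begin{proof}
The second moment is immediate. Let $s_i$ be the singular values of $\a$. By rotation invariance, the characteristic function of $\xi$ is
\[
\prod_i(1+t^2s_i^2/2)^{-1}\le(1+t^2/2)^{-1}.
\]
Fourier inversion bounds the density by $1/\sqrt2$. Likewise, $\E e^{\pm\xi}=\prod_i(1-s_i^2/2)^{-1}\le2$.
\end{proof}

Put $W=(bd)^2\ge d$ and $L=\log(40d^3)$. Suppose that a scheme uses $m$ measurements, where $10Lm\le2^{-22}\eps W\rho^{-\alpha_r}$. Then $m\le d^3$. Apply Lemma~\ref{lem:scales} with $10Lm$ in place of $m$, and assume first that (b) holds.

We construct points $\x_j$ and increasing subspaces $F_j$ with $\dim F_j\le h_j$, starting from $\x_0=\0$ and $F_0=\{\0\}$. Let $\Pi_j$ be the orthogonal projection onto $F_j^\perp$. Once $j$ rounds have been answered, call a realization $\Th_j$ of $\Th$ \emph{regular} if
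\begin{equation}\label{eq:regular}
\norm{\Th_j}{*}\le15,\qquad\norm{\Th_j-\Pi_j\Th_j}{2}\le\frac{\sqrt{10h_j}}d,\qquad|\inner{\a}{\Pi_j\Th_j}|\le\frac Ld\norm{\Pi_j\a}{2},
\end{equation}
where the last condition is required for all normals $\a$ used so far. By Markov's inequality, Lemma~\ref{lem:chaos} and a union bound, each of the three conditions fails with probability at most $1/10$.

Given the hyperplanes of round $j$, set
\[
\x_j=\x_{j-1}+\rho_{j-1}\Pi_{j-1}\Th_{j-1}.
\]
Call a hyperplane $(\a,\tau)$ of this round \emph{close} if $\Pi_{j-1}\a\ne\0$ and
\[
|\inner{\a}{\x_j}+\tau|\le\frac{2L\rho_j}d\norm{\Pi_{j-1}\a}{2}.
\]
By the density bound, each hyperplane is close with probability at most $4L\delta_j$. We can therefore fix a regular $\Th_{j-1}$ for which at most $40L\delta_jm$ hyperplanes are close. Answer the round with the signs at $\x_j$, and let $F_j$ be spanned by $F_{j-1}$ and the normals of the close hyperplanes. By \eqref{eq:scales}, $\dim F_j\le h_j$.

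After round $r$, choose a regular $\Th_r$ with $\norm{\Th_r}{2}\ge1/2$ and put $\x_\pm=\x_r\pm\rho_r\Pi_r\Th_r$.

Both points produce the chosen answers. Indeed, let $(\a,\tau)$ belong to round $j$. If $\a\in F_j$, then $\inner{\a}{\x_\pm-\x_j}=0$. Otherwise $\Pi_{j-1}\a\ne\0$ and the hyperplane is not close, so \eqref{eq:regular} gives
\[
|\inner{\a}{\x_\pm-\x_j}|\le\frac Ld\sum_{i=j}^r\rho_i\norm{\Pi_i\a}{2}\le\frac{2L\rho_j}d\norm{\Pi_{j-1}\a}{2}<|\inner{\a}{\x_j}+\tau|.
\]
Next, write $\Pi_j\Th_j=\Th_j-(\Th_j-\Pi_j\Th_j)$ and note that
\[
15\sum_j\rho_j\le\frac12,\qquad\frac{\sqrt{10}}d\sum_j\rho_j\sqrt{h_j}\le\frac b2.
\]
Hence $\x_\pm\in\frac12B_*+\frac b2B_F\subset\T$. Finally, $b\le\rho$ implies $h_r\le\eps d^2/256$. Thus $\norm{\Pi_r\Th_r}{2}\ge1/4$ and $\norm{\x_+-\x_-}{2}\ge8\rho$, so no decoder has error at most $\rho$ at both points.

In case (a), answer every round with the signs at $\x_r=\0$ and let $F_r$ be the span of all normals. Then $\dim F_r\le h_r$, and the same construction of $\x_\pm$ applies. \qed

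\subsection{Proof of Theorem \ref{thm:upper}}

Write $\T_t=(\T-\T)\cap tB_2^n$. By convexity, $w_*(\T_t)/t$ is non-increasing in $t$. Fix $j$, put $M=M_j$, and let $\A$ have rows $\a_i^T$. By (F2) and (F3), with probability at least $1-4e^{-cM}$,
\begin{align}
\norm{\A\v}{2}&\le2t\sqrt M&&\text{for all }\v\in\T_t\text{ and }t\in\{\rho_{j-1},\rho_j\},\label{eq:up}\\
\norm{\A\u}{1}&\ge0.7M\rho_j&&\text{for all }\u\in\T-\T\text{ with }\norm{\u}{2}=\rho_j.\label{eq:low}
\end{align}
Assume inductively that $\norm{\x-\x^\#_{j-1}}{2}\le\rho_{j-1}$. Put $t_i=\inner{\a_i}{\x-\x^\#_{j-1}}$ and $I=\{i:|t_i|>32\rho_{j-1}\}$. By \eqref{eq:up}, $|I|\le M/256$.

For $i\notin I$, uncorrupted bits give $|y_i-t_i|\le\Delta/2$. Perturbations of size at most $\Delta$ change $y_i$ by at most $\Delta$, and so does each bit flip. Therefore
\[
\sum_{i\notin I}|y_i-t_i|\le\tfrac52M\Delta=\tfrac18M\rho_j.
\]
Let $\x+\u\in\T$ with $\norm{\u}{2}=\rho_j$. The Cauchy--Schwarz inequality and \eqref{eq:up} give $\sum_{i\in I}|\inner{\a_i}{\u}|\le M\rho_j/8$. By the triangle inequality and \eqref{eq:low},
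\[
\mathcal L_j(\x+\u)-\mathcal L_j(\x)\ge\norm{\A\u}{1}-2\sum_{i\in I}|\inner{\a_i}{\u}|-2\sum_{i\notin I}|y_i-t_i|\ge0.2M\rho_j>0.
\]
As $\mathcal L_j$ and $\T$ are convex, every solution of \eqref{eq:program} lies within $\rho_j$ of $\x$. The events \eqref{eq:up} and \eqref{eq:low} do not depend on the signal or the corruptions, so a union bound over $j$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{1) Upper bound.}
This part needs only $w\ge1$ and $\rho\le1$. Let $r_0=1+\lfloor\log_2(1/\rho)\rfloor$. Since $\rho^{-\kappa_{r_0}}\le2$, it suffices to treat $r\le r_0$. Put
\[
\theta=(2^{r-1}\rho)^{\kappa_r}\in[\rho^{\kappa_r},1],\qquad\delta_j=\tfrac12\theta^{3^{r-j}},\qquad\rho_0=2,\qquad\rho_j=\delta_j\rho_{j-1}.
\]
Then $\rho_r=\rho$. Take $M_j=\lceil Cw^2\rho_j^{-2}\rceil$. Because $\rho_j\le2^{1-j}$, Theorem~\ref{thm:upper} applies with positive probability if $C$ is large.

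The $O(1/\delta_j)$ thresholds belonging to one vector in round $j$ can be grouped into $O(1+2^{-B}/\delta_j)$ measurements with $B$ bits. Since $\delta_{j+1}^3=\delta_j/4$, the numbers $1/(\delta_j\rho_j^2)$ grow by a factor $4$ in each round. The total number of measurements is thus at most
\[
Cw^2\sum_{j=1}^r\Big(\frac1{\rho_j^2}+\frac{2^{-B}}{\delta_j\rho_j^2}\Big)\lesssim w^2\Big(\frac1{\rho^2}+\frac{2^{-B}}{\theta\rho^2}\Big)\le w^2\big(\rho^{-2}+2^{-B}\rho^{-\alpha_r}\big).
\]

\textbf{2) Lower bound.}
First take $\T=2\rho B_2^k$ with $k=\lfloor w^2/(4\rho^2)\rfloor$, so that $w_*(\T)\le w$. If a scheme uses fewer than $k$ measurements, the vectors it uses on the signal $\0$ are all orthogonal to some $\u$ of norm $2\rho$. The signals $\pm\u$ then produce the same answers. Hence $m_{r,B}(\T,\rho)\gtrsim w^2\rho^{-2}$.

Next take $n=\lceil w^2/\rho^2\rceil$, $N=n^5$ and $s=w^2/(16\log N)$. The assumption on $w$ guarantees $s\ge1$. Choose $\D$ satisfying (D1) and the conclusion of Theorem~\ref{thm:lower}. Then
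\[
w_*(\T_\D)\le\sqrt s\,\E\max_k|\inner{\g}{\d_k}|\le2\sqrt{2s\log(2N)}\le4\sqrt{s\log N}=w.
\]
A $B$-bit measurement consists of fewer than $2^B$ one-bit measurements in the same round. Therefore $m_{r,B}(\T_\D,\rho)\gtrsim2^{-B}w^2\rho^{-\alpha_r}$. The two examples together prove the theorem. \qed

\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dictionary}]
By $\chi^2$ tail bounds, each inequality in (D1) fails with probability at most $e^{-cn}$. There are at most $N^2\le e^{2\rho^2n}$ of them, so a union bound applies if $c_0$ is small.

For (D2), note that $s\le n\le N^{1/5}$. Split $[N]$ into $\lceil s\rceil$ groups, each of size at least $N^{3/4}$. For a fixed unit vector $\v$ and large $N$,
\[
\Pr\big(|\inner{\g_k}{\v}|\ge\tfrac12\sqrt{\log N}\big)\ge N^{-1/4}.
\]
A given group thus contains no such index with probability at most $e^{-\sqrt N}$. Take a union bound over the groups and over a $1/(2\sqrt n)$-net of the sphere with at most $(5\sqrt n)^n$ points. The total failure probability is at most $e^{-n}$.

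Using $\norm{\g_k}{2}\le2\sqrt n$, we conclude that for every unit vector $\v$, every group contains an index with
\[
|\inner{\g_k}{\v}|\ge\tfrac12\sqrt{\log N}-1\ge\tfrac14\sqrt{\log N}.
\]
Choose one such index in each group. Let $\u$ have the entries $\sign(\inner{\g_k}{\v})\sqrt s/\lceil s\rceil$ at these indices and zeros elsewhere. Then $\u\in\K_s$ and $\inner{\D\u}{\v}\ge\frac14\sqrt{W/n}$. This bound on the support function of $\D\K_s$ is equivalent to (D2).

For (D3), apply (F2) to $\sqrt n\,\D$ with $S=2\K_s\cap2\rho B_2^N$, $t=2\rho$ and $u=\sqrt n/2$. Since
\[
w_*(S)\le2\sqrt{2s\log(2N)}\le4\rho\sqrt n,
\]
we obtain $\sup_{\v\in S}\norm{\D\v}{2}\le7\rho$ with probability at least $1-e^{-n/8}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK17} J.~Acharya, A.~Bhattacharyya, and P.~Kamath, ``Improved bounds for universal one-bit compressive sensing,'' in \emph{IEEE International Symposium on Information Theory}, 2017.

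\bibitem{BFNPW17} R.~G. Baraniuk, S.~Foucart, D.~Needell, Y.~Plan, and M.~Wootters, ``Exponential decay of reconstruction error from binary measurements of sparse signals,'' \emph{IEEE Transactions on Information Theory}, vol.~63, pp. 3368--3385, 2017.

\bibitem{BB08} P.~T. Boufounos and R.~G. Baraniuk, ``1-bit compressive sensing,'' in \emph{Conference on Information Sciences and Systems}, 2008, pp. 16--21.

\bibitem{CMY26} J.~Chen, A.~Mazumdar, and M.~Yuan, ``Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals,'' arXiv:2607.06750, 2026.

\bibitem{CY24} J.~Chen and M.~Yuan, ``Optimal quantized compressed sensing via projected gradient descent,'' arXiv:2407.04951, 2024.

\bibitem{CKLG22} G.~Chinot, F.~Kuchelmeister, M.~L\"offler, and S.~van~de Geer, ``AdaBoost and robust one-bit compressed sensing,'' \emph{Mathematical Statistics and Learning}, vol.~5, 2022.

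\bibitem{DM21} S.~Dirksen and S.~Mendelson, ``Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing,'' \emph{Journal of the European Mathematical Society}, vol.~23, pp. 2913--2947, 2021.

\bibitem{DMS22} S.~Dirksen, S.~Mendelson, and A.~Stollenwerk, ``Sharp estimates on random hyperplane tessellations,'' \emph{SIAM Journal on Mathematics of Data Science}, vol.~4, 2022.

\bibitem{Glu89} E.~D. Gluskin, ``Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces,'' \emph{Mathematics of the USSR-Sbornik}, vol.~64, 1989.

\bibitem{JLBB13} L.~Jacques, J.~N. Laska, P.~T. Boufounos, and R.~G. Baraniuk, ``Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors,'' \emph{IEEE Transactions on Information Theory}, vol.~59, pp. 2082--2102, 2013.

\bibitem{JMPS} H.~C. Jung, J.~Maly, L.~Palzer, and A.~Stollenwerk, ``Quantized compressed sensing by rectified linear units,'' arXiv:1911.07816, 2019.

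\bibitem{Kab23} Z.~Kabluchko, ``An identity for the coefficients of characteristic polynomials of hyperplane arrangements,'' \emph{Discrete \& Computational Geometry}, vol.~70, 2023.

\bibitem{KS11} C.~J. Klivans and E.~Swartz, ``Projection volumes of hyperplane arrangements,'' \emph{Discrete \& Computational Geometry}, vol.~46, 2011.

\bibitem{LT91} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{OR15} S.~Oymak and B.~Recht, ``Near-optimal bounds for binary embeddings of arbitrary sets,'' arXiv:1512.04433, 2015.

\bibitem{PV13} Y.~Plan and R.~Vershynin, ``One-bit compressed sensing by linear programming,'' \emph{Communications on Pure and Applied Mathematics}, vol.~66, pp. 1275--1297, 2013.

\bibitem{PV14} Y.~Plan and R.~Vershynin, ``Dimension reduction by random hyperplane tessellations,'' \emph{Discrete \& Computational Geometry}, vol.~51, pp. 438--461, 2014.

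\bibitem{Zas75} T.~Zaslavsky, ``Facing up to arrangements: face-count formulas for partitions of space by hyperplanes,'' \emph{Memoirs of the American Mathematical Society}, no.~154, 1975.

\end{thebibliography}
\end{document}
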